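\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Short proofs for the logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional $p$-Laplacian, small order limit, Hardy inequality, eigenvalue problem.}
\subjclass{35R11, 35P30, 35A23, 46E35}

\begin{document}

\begin{abstract}
Dyda, Jarohs and Sk computed the derivative at $s=0$ of the fractional $p$-Laplacian, which is called the logarithmic $p$-Laplacian. We prove their theorem by one exact identity and one application of Young's convolution inequality. The argument treats all $1<p<\infty$ at once and gives the rate $O(s)$ in $L^q(\R^N)$ for $1<q\leq\infty$.

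We also give short proofs of their next two theorems. The logarithmic boundary Hardy inequality follows from Tonelli's theorem, with no Whitney decomposition. The expansion of the first Dirichlet eigenvalue and the convergence of the eigenfunctions follow from monotonicity in $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlocal operators of order close to zero are, to leading order, local, and their nonlocal character appears in the first correction. A nonlinear example is the \emph{fractional $p$-Laplacian}
\[
(-\Delta_p)^su(x)=C_{N,s,p}\,p.v.\int_{\R^N}\frac{g(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad g(t):=|t|^{p-2}t,
\]
where $1<p<\infty$ and the constant $C_{N,s,p}$ is recalled in Section~\ref{sec:constant}. For H\"older continuous $u$ with compact support, it tends to $(-\Delta_p)^0u:=g(u)$ as $s\to0^+$. The \emph{logarithmic $p$-Laplacian} $L_{\Delta_p}$ is the next coefficient in the expansion
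\begin{equation}\label{expansion}
(-\Delta_p)^su=g(u)+sL_{\Delta_p}u+o(s)\qquad\text{as $s\to0^+$}.
\end{equation}

For $p=2$, Chen and Weth \cite{CW} established \eqref{expansion}, the corresponding expansion of the first Dirichlet eigenvalue, and a boundary Hardy inequality with a logarithmic weight. See also \cite{FJW} for higher eigenvalues and \cite{CDKNP} for the $\Gamma$-convergence of the energies. Dyda, Jarohs and Sk \cite{DJS} extended these three results to all $p$. Their work has since been applied to problems with critical growth \cite{AGHV}. A pointwise analogue of \eqref{expansion} on hyperbolic space is proved in \cite{BR}, and the derivative at a positive order is studied in \cite{BGHO}.

The purpose of this note is to simplify the proof of \eqref{expansion}, and then the proofs of the other two results. The theorems are due to \cite{DJS}, apart from some small improvements indicated below. No result of \cite{DJS} is used in our proofs.

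\subsection{Main results}
We begin with the main theorem, which is \cite[Theorem 1.1]{DJS} with a rate of convergence added. Let
\[
C_{N,p}:=\frac{p\,\Gamma(\frac N2)}{2\pi^{N/2}}\qquad\text{and}\qquad
\rho_N:=2\ln2-\gamma+\frac p2\,\psi\Big(\frac N2\Big),
\]
where $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$.

\begin{thm}\label{thm:derivative}
Let $1<p<\infty$, $\alpha>0$ and $u\in C^\alpha_c(\R^N)$. At every $x\in\R^N$ the derivative $L_{\Delta_p}u(x):=\frac{d}{ds}\big|_{s=0}(-\Delta_p)^su(x)$ exists, and
\begin{equation}\label{representation}
\begin{split}
L_{\Delta_p}u(x)&=C_{N,p}\int_{B_1(x)}\frac{g(u(x)-u(y))}{|x-y|^N}\,dy\\
&\quad+C_{N,p}\int_{\R^N\setminus B_1(x)}\frac{g(u(x)-u(y))-g(u(x))}{|x-y|^N}\,dy+\rho_N\,g(u(x)).
\end{split}
\end{equation}
For every $1<q\leq\infty$, the function $L_{\Delta_p}u$ lies in $L^q(\R^N)\cap C(\R^N)$, and
\[
\Big\|\frac{(-\Delta_p)^su-g(u)}{s}-L_{\Delta_p}u\Big\|_{L^q(\R^N)}=O(s)\qquad\text{as $s\to0^+$}.
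\]
\end{thm}

The proof in \cite{DJS}, like that in \cite{CW}, introduces a large radius $r$, treats $|x|<r/2$ and $|x|\geq r/2$ separately, and lets first $s\to0^+$ and then $r\to\infty$. Continuity is proved in a separate lemma, which distinguishes $p<2$ from $p\geq2$. We instead subtract $g(u(x))$ outside $B_1(x)$ already for $s>0$, as is done for the weak formulation in \cite[Lemma 7.2]{DJS}. The resulting integral is not a convolution. However, its numerator vanishes for $y\notin\supp u$, so it is \emph{dominated} by a convolution. All assertions of the theorem then follow from a single majorant.

\smallskip
For the Hardy inequality, let $\Omega\subsetneq\R^N$ be open and $\delta_x:=\dist(x,\partial\Omega)$. Given $\kappa,r_0\in(0,1]$, we call $\Omega$ \emph{$(\kappa,r_0)$-plump} if $\Omega\cap B_r(x)$ contains a ball of radius $\kappa r$ whenever $x\in\Omega$ and $0<r\leq r_0$. A bounded Lipschitz set satisfies a uniform interior cone condition, so it has this property for some $\kappa$ and $r_0$.

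\begin{thm}[Logarithmic boundary Hardy inequality]\label{thm:hardy}
Let $\Omega$ be $(\kappa,r_0)$-plump, $0<p<\infty$, and $b:=\max\{1,2^{p-1}\}(2/\kappa)^N$. Then every $u\in L^p(\Omega)$ satisfies
\[
\int_\Omega|u(x)|^p\ln^+\frac1{\delta_x}\,dx\leq\frac{b}{\omega_N}\iint_{\substack{\Omega\times\Omega\\|x-y|<1}}\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dxdy+(b+1)\ln\frac{4}{\kappa r_0}\int_\Omega|u|^p\,dx,
\]
where $\omega_N$ is the surface measure of $\partial B_1$.
\end{thm}

This contains \cite[Theorem 1.2]{DJS} and also the more general Theorem 5.1 and Corollary 5.10 there; see Remark~\ref{rem:whitney}. As in \cite{Dy} and \cite{DJS}, we compare $u(x)$ with the values of $u$ at points $y$ farther from the boundary. In \cite{DJS}, the number of times a point $y$ is used is controlled by counting Whitney cubes, through an estimate of Assouad dimension type. We use only pairs with $|x-y|$ comparable to $\delta_y$. For fixed $y$, the point $x$ then lies in an annulus of fixed shape, and there is nothing to count.

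\smallskip
Finally, let $\Omega$ be open and bounded and $1<p<\infty$. Functions in $L^p(\Omega)$ are extended by zero. We write
\[
\cE_{s,p}(u):=\frac{C_{N,s,p}}2\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy
\]
and
\begin{align*}
\cE_{L,p}(u)&:=\frac{C_{N,p}}2\iint_{|x-y|<1}\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dxdy+\rho_N\int_\Omega|u|^p\,dx\\
&\qquad+\frac{C_{N,p}}2\iint_{|x-y|\geq1}\frac{|u(x)-u(y)|^p-|u(x)|^p-|u(y)|^p}{|x-y|^N}\,dxdy.
\end{align*}
The space $X^p_0(\Omega)$ consists of those $u\in L^p(\Omega)$ for which the first integral in $\cE_{L,p}(u)$ is finite. With $S:=\{u\in L^p(\Omega):\|u\|_{L^p(\Omega)}=1\}$, the first Dirichlet eigenvalues are
\[
\lambda^1_{s,p}(\Omega):=\inf_S\cE_{s,p}\qquad\text{and}\qquad\lambda^1_{L,p}(\Omega):=\inf_S\cE_{L,p}.
\]
The first infimum is attained by a unique positive function $\varphi_s\in S$; see \cite{FP}.

\begin{thm}\label{thm:eigen}
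Let $\Omega\subset\R^N$ be a bounded open Lipschitz set and $1<p<\infty$. Then
\[
\lambda^1_{s,p}(\Omega)=1+s\,\lambda^1_{L,p}(\Omega)+o(s)\qquad\text{as $s\to0^+$}.
\]
Moreover, $\lambda^1_{L,p}(\Omega)$ has a unique positive extremal $u_1\in S$, and $\varphi_s\to u_1$ in $X^p_0(\Omega)$, hence in $L^p(\Omega)$, as $s\to0^+$.
\end{thm}

This is \cite[Theorem 1.3]{DJS}, where the convergence is stated in $L^p(\Omega)$. The upper bound for the eigenvalue comes from smooth test functions, as in \cite{CW,DJS}. For the lower bound, these papers pass to the limit in the eigenvalue equation. We cut the energy at a radius larger than $\diam\Omega$. The outer part is then explicit and the renormalized inner part is monotone in $s$, which makes the lower bound immediate. The maximum principles and $L^\infty$ bounds of \cite{DJS} are neither needed nor reproved here.

\subsection{Plan of the paper}
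Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:derivative} is proved in Section~\ref{sec:derivative} and Theorem~\ref{thm:hardy} in Section~\ref{sec:hardy}. Section~\ref{sec:variational} contains the facts about the energies which are used for Theorem~\ref{thm:eigen} in Section~\ref{sec:eigen}. The three proofs are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_r(x)$ for the open ball, $B_r:=B_r(0)$ and $B_r^c:=\R^N\setminus B_r$. Further, $\omega_N=2\pi^{N/2}/\Gamma(\frac N2)$, $t^+:=\max\{t,0\}$ and $\ln^+t:=(\ln t)^+$. The norm of $L^q(\R^N)$ is $\|\cdot\|_q$. The open set $\Omega$ is always nonempty.

\subsection{The normalization constant}\label{sec:constant}
Only $0<s\leq\frac12$ is relevant. In this range, the constant chosen in \cite{DJS} is
\[
C_{N,s,p}=\frac{sp\,2^{2s-1}\Gamma(\frac{N+sp}2)}{\pi^{N/2}\Gamma(1-s)}=s\,a(s)\,C_{N,p},
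\qquad\text{where}\quad a(s):=\frac{4^s\,\Gamma(\frac{N+sp}2)}{\Gamma(\frac N2)\Gamma(1-s)}.
\]
The function $a$ is smooth on $[0,\frac12]$ and $a(0)=1$. Logarithmic differentiation gives $a'(0)=\rho_N$, so
\begin{equation}\label{a}
a(s)=1+s\rho_N+O(s^2).
\end{equation}
Since $C_{N,p}\,\omega_N=p$, polar coordinates give
\begin{equation}\label{tail}
C_{N,s,p}\int_{B_R^c}|z|^{-N-sp}\,dz=a(s)R^{-sp}\qquad\text{for $R>0$}.
\end{equation}

\section{The derivative at \texorpdfstring{$s=0$}{s=0}}\label{sec:derivative}

\begin{proof}[Proof of Theorem \ref{thm:derivative}]
We may assume $\alpha\leq1$. Let $\beta:=\alpha(p-1)$ and $0\leq s\leq\min\{\frac12,\frac\beta{2p}\}$, and fix $r$ with $\supp u\subset B_r$. Define
\[
F(x,z):=g(u(x)-u(x+z))-1_{B_1^c}(z)\,g(u(x)),\qquad T_s(x):=C_{N,p}\int_{\R^N}\frac{F(x,z)}{|z|^{N+sp}}\,dz.
\]
The right-hand side of \eqref{representation} is then $T_0+\rho_Ng(u)$.

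For $|z|\geq1$, the two terms of $F$ cancel unless $x+z\in\supp u$. As $u$ is bounded and $\alpha$-H\"older continuous, there is $M>0$ with
\begin{equation}\label{F}
|F(x,z)|\leq\begin{cases}M\,|z|^\beta\,1_{B_{r+1}}(x)&\text{if $|z|<1$},\\ M\,1_{B_r}(x+z)&\text{if $|z|\geq1$}.\end{cases}
\end{equation}
Thus, for $x$ in a bounded set, the integrand of $T_s$ is dominated by a multiple of $|z|^{\beta/2-N}$ on a fixed ball and vanishes outside it. By dominated convergence, $T_s$ is well-defined and continuous. For $s>0$, formula \eqref{tail} with $R=1$ gives the identity
\begin{equation}\label{identity}
(-\Delta_p)^su=a(s)\big(g(u)+sT_s\big).
\end{equation}

Now let
\[
k(z):=\big(1+\big|\ln|z|\big|\big)\,|z|^{-N}\max\{1,|z|^{-\beta/2}\},\qquad H(x):=C_{N,p}\int_{\R^N}|F(x,z)|\,k(z)\,dz.
\]
The inequality $|e^t-1|\leq|t|\max\{1,e^t\}$, applied to $t=-sp\ln|z|$, shows that
\begin{equation}\label{T}
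|T_s|\leq H\qquad\text{and}\qquad|T_s-T_0|\leq sp\,H.
\end{equation}
By \eqref{F},
\[
H\leq MC_{N,p}\Big(1_{B_{r+1}}\int_{B_1}|z|^\beta k(z)\,dz+1_{B_r}*(k1_{B_1^c})\Big).
\]
The integral over $B_1$ is finite, and $k1_{B_1^c}\in L^q(\R^N)$ for $1<q\leq\infty$. So $H$ is finite everywhere and, by Young's inequality, belongs to $L^q(\R^N)$. In particular, $T_0+\rho_Ng(u)\in L^q(\R^N)\cap C(\R^N)$. Finally, \eqref{identity} gives
\[
\frac{(-\Delta_p)^su-g(u)}s-\big(T_0+\rho_Ng(u)\big)=\Big(\frac{a(s)-1}s-\rho_N\Big)g(u)+(a(s)-1)T_s+(T_s-T_0).
\]
By \eqref{a} and \eqref{T}, the right-hand side is bounded in modulus at every point by $Cs\,(|g(u)|+H)$, with $C=C(N,p)$. This proves both the pointwise and the $L^q$ assertions.
\end{proof}

\begin{remark}
The exponent $q=1$ cannot be included. For $|x|>r+1$, formula \eqref{representation} reads $L_{\Delta_p}u(x)=-C_{N,p}\int g(u(y))|x-y|^{-N}dy$. This is not integrable at infinity if $u\geq0$ and $u\not\equiv0$.
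\end{remark}

\section{A Hardy inequality on plump sets}\label{sec:hardy}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Let
\[
A:=\Big\{(x,y)\in\Omega\times\Omega\;:\;|x-y|<1,\ \ \frac{\delta_y}2\leq|x-y|\leq\frac{2\delta_y}\kappa\Big\}.
\]
We estimate the two marginals of the kernel $1_A(x,y)|x-y|^{-N}$. For fixed $y\in\Omega$, integration over an annulus gives
\begin{equation}\label{upper}
\int_\Omega\frac{1_A(x,y)}{|x-y|^N}\,dx\leq\omega_N\ln\frac4\kappa.
\end{equation}
Next, fix $x\in\Omega$ and suppose $4\delta_x/\kappa\leq r\leq r_0$. Choose a ball $B_{\kappa r}(z)\subset\Omega\cap B_r(x)$. Each $y\in B_{\kappa r/2}(z)$ has $\delta_y\geq\kappa r/2\geq2\delta_x$, and therefore
\[
\frac{\delta_y}2\leq\delta_y-\delta_x\leq|x-y|<r\leq\min\Big\{1,\frac{2\delta_y}\kappa\Big\}.
\]
So the set $\{y\in B_r(x):(x,y)\in A\}$ contains $B_{\kappa r/2}(z)$, whose measure is $\frac{\omega_N}N(\frac{\kappa r}2)^N$. Writing $|x-y|^{-N}=N\int_{|x-y|}^\infty r^{-N-1}dr$, we get
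\begin{equation}\label{lower}
\int_\Omega\frac{1_A(x,y)}{|x-y|^N}\,dy=N\int_0^\infty\frac{|\{y\in B_r(x):(x,y)\in A\}|}{r^{N+1}}\,dr\geq\omega_N\Big(\frac\kappa2\Big)^N\ln^+\frac{\kappa r_0}{4\delta_x}.
\end{equation}
Now integrate the inequality $|u(x)|^p\leq\max\{1,2^{p-1}\}\big(|u(x)-u(y)|^p+|u(y)|^p\big)$ against the kernel. Tonelli's theorem, \eqref{upper} and \eqref{lower} give
\[
\int_\Omega|u(x)|^p\ln^+\frac{\kappa r_0}{4\delta_x}\,dx\leq\frac b{\omega_N}\iint_A\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dxdy+b\ln\frac4\kappa\int_\Omega|u(y)|^p\,dy.
\]
Since $\ln^+\frac1{\delta_x}\leq\ln^+\frac{\kappa r_0}{4\delta_x}+\ln\frac4{\kappa r_0}$ and $r_0\leq1$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:whitney}
Theorem~\ref{thm:hardy} covers both general versions of the inequality in \cite{DJS}.
\begin{enumerate}
\item Corollary 5.10 there concerns locally $\kappa$-plump sets. For these, if $x\in\overline\Omega$ and $0<r<1$, then $B_{\kappa r}(z)\subset\Omega$ for some $z\in\overline{B_r(x)}$. Using this with $r/2$ shows that $\Omega$ is $(\kappa/2,1)$-plump.

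\item Hypotheses (i) and (ii) of \cite[Theorem 5.1]{DJS} provide $C_1,C_3>0$ and an integer $j_0$ with the following property. If $Q$ is a Whitney cube of side $2^m$ and $m<j\leq j_0$, then there is a Whitney cube $E$ of side at least $C_12^j$ such that $|x-y|<C_32^j$ on $Q\times E$.

Let $x\in Q$ and $0<r\leq r_0:=\min\{1,C_32^{j_0}\}$, and choose $j\leq j_0$ with $C_32^j\leq r<C_32^{j+1}$. If $m<j$, then $E\subset\Omega\cap B_r(x)$, and $E$ contains a ball of radius $C_1r/(4C_3)$. If $m\geq j$, then $\delta_x\geq2^m\geq r/(2C_3)$. Hence $\Omega$ is $(\kappa,r_0)$-plump with $\kappa=\min\{1,\frac{C_1}{4C_3},\frac1{2C_3}\}$. In particular, the counting hypothesis (iii) of that theorem can be dropped.
\end{enumerate}
\end{remark}

\section{The variational setting}\label{sec:variational}

From now on, $\Omega$ is open and bounded, $1<p<\infty$, and $R:=1+\diam\Omega$. Put
\[
Du(x,y):=u(x)-u(y),\qquad d\nu:=\frac{C_{N,p}}2\,\frac{1_{B_R}(x-y)}{|x-y|^N}\,dxdy\quad\text{on $\R^N\times\R^N$}.
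\]
The measure $\nu$ has a positive density on $\Omega\times\Omega$. For $u\in L^p(\R^N)$ and $0\leq s\leq\frac12$, let
\[
J_s(u):=\int|Du|^p\Big(\frac R{|x-y|}\Big)^{sp}d\nu\in[0,\infty].
\]
Since $|x-y|<R$ holds $\nu$-a.e., $J_s(u)$ is \emph{nondecreasing in $s$}. The part of $J_0(u)$ with $|x-y|\geq1$ is at most $C\|u\|_p^p$. Thus $X^p_0(\Omega)=\{u\in L^p(\Omega):J_0(u)<\infty\}$, and $\|u\|_X:=\|u\|_p+J_0(u)^{1/p}$ is equivalent to the norm used in \cite{DJS}.

\begin{lemma}\label{lem:energy}
For $u\in S$ and $0<s\leq\frac12$,
\[
\cE_{s,p}(u)=a(s)R^{-sp}\big(1+sJ_s(u)\big)\qquad\text{and}\qquad\cE_{L,p}(u)=J_0(u)+\rho_N-p\ln R.
\]
\end{lemma}
\begin{proof}
If $|x-y|\geq R$, then at most one of $x,y$ lies in $\Omega$, so $|Du|^p=|u(x)|^p+|u(y)|^p$. By \eqref{tail}, these pairs contribute $a(s)R^{-sp}$ to $\cE_{s,p}(u)$. The remaining pairs contribute $a(s)R^{-sp}sJ_s(u)$. In $\cE_{L,p}(u)$, the pairs with $|x-y|\geq R$ contribute nothing. The terms subtracted on $1\leq|x-y|<R$ integrate to $C_{N,p}\,\omega_N\ln R=p\ln R$.
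\end{proof}

The next two lemmas are known, and we prove them to keep the paper self-contained. The first argument follows the idea of \cite{JW}. The second is the classical one for Sobolev spaces \cite[Chapter 3]{AF}.

\begin{lemma}\label{lem:compact}
Bounded subsets of $X^p_0(\Omega)$ are relatively compact in $L^p(\Omega)$.
\end{lemma}
\begin{proof}
For $0<\eps<R$, consider the probability density $k_\eps(z):=1_{B_R\setminus B_\eps}(z)|z|^{-N}/(\omega_N\ln(R/\eps))$. By Jensen's inequality,
\[
\|u-k_\eps*u\|_p^p\leq\frac{2J_0(u)}{p\ln(R/\eps)}.
\]
Convolution with an $L^1$ function, followed by restriction to a set $\Omega$ of finite measure, is a compact operator from $L^p(\R^N)$ to $L^p(\Omega)$ \cite[Corollary 4.28]{Br}. So the embedding $X^p_0(\Omega)\to L^p(\Omega)$ is a norm limit of compact operators.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\Omega$ is Lipschitz, then $C_c^\infty(\Omega)$ is dense in $X^p_0(\Omega)$.
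\end{lemma}
\begin{proof}
Up to a constant, $J_0(u)^{1/p}$ is the norm of $(u(x+z)-u(x))|z|^{-N/p}$ in $L^p(\R^N\times B_R)$. This expression commutes with translation and mollification in $x$. Hence small translates and mollifications of $u$ converge to $u$ in the norm $\|\cdot\|_X$ whenever $\|u\|_X<\infty$. Also, multiplication by $\zeta\in C_c^\infty(\R^N)$ preserves $X^p_0(\Omega)$, because
\[
|D(\zeta u)|\leq\|\zeta\|_\infty|Du|+\|\nabla\zeta\|_\infty|x-y|\,|u(y)|.
\]
Each boundary point has an open neighborhood $U$ and a vector $e$ such that $(\overline\Omega\cap U)+te\subset\Omega$ for $0<t<1$. By a partition of unity, it suffices to approximate a function $u\in X^p_0(\Omega)$ supported in a compact subset of $\Omega$ or of one of the sets $\overline\Omega\cap U$. In the first case we mollify $u$. In the second we mollify $u(\cdot-te)$, whose support is compact in $\Omega$, and let $t\to0^+$.
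\end{proof}

\section{The first Dirichlet eigenvalue}\label{sec:eigen}

Let $\mu_s:=\inf_SJ_s$ for $0\leq s\leq\frac12$. This number is finite, since $J_s$ is finite on $C_c^\infty(\Omega)$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eigenvalues}
\lambda^1_{s,p}(\Omega)=a(s)R^{-sp}(1+s\mu_s),\qquad\lambda^1_{L,p}(\Omega)=\mu_0+\rho_N-p\ln R,
\end{equation}
and the extremals of these eigenvalues are the minimizers of $J_s$ and $J_0$ on $S$, respectively.

We first describe the minimizers of $J_0$. Part (2) below uses the hidden convexity argument of \cite{FP}. Part (3) is a variant of the usual nonlocal barrier argument; compare \cite{Ja} and \cite[Section 6]{DJS}.

\begin{prop}\label{prop:minimizer}
Let $\Omega\subset\R^N$ be open and bounded.
\begin{enumerate}
\item If $v_n\in S$ and $J_0(v_n)\to\mu_0$, then a subsequence converges in $X^p_0(\Omega)$ to a minimizer of $J_0$ on $S$.
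\item There is exactly one nonnegative minimizer $u_1$.
\item For every compact $K\subset\Omega$, we have $\essinf_Ku_1>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{lem:compact}, a subsequence converges in $L^p$ and a.e.\ to some $u\in S$. Fatou's lemma gives $J_0(u)\leq\mu_0$, so $u$ is a minimizer. Along this subsequence, $Dv_n\to Du$ holds $\nu$-a.e.\ and the norms in $L^p(\nu)$ converge. These two facts imply $Dv_n\to Du$ in $L^p(\nu)$.

\smallskip
(2) A minimizer $u$ exists by (1), and $|u|$ is also one, since $J_0(|u|)\leq J_0(u)$. Let $u,v\geq0$ be minimizers. Put $V:=2^{-1/p}(u,v)$ and $w:=|V|_p\in S$, where $|\cdot|_p$ is the $\ell^p$ norm on $\R^2$. The triangle inequality gives
\[
|Dw|^p\leq|V(x)-V(y)|_p^p=\tfrac12|Du|^p+\tfrac12|Dv|^p.
\]
The right-hand side has $\nu$-integral $\mu_0\leq J_0(w)$, so equality holds for a.e.\ $(x,y)\in\Omega\times\Omega$. As the norm $|\cdot|_p$ is strictly convex, $V(x)$ and $V(y)$ are then linearly dependent, that is, $u(x)v(y)=v(x)u(y)$. Taking $L^p$ norms in $y$ gives $u=v$.

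\smallskip
(3) Write $u=u_1$. For nonnegative $\phi\in X^p_0(\Omega)$ and $t\geq0$, we have $J_0(u+t\phi)\geq\mu_0\|u+t\phi\|_p^p\geq J_0(u)$. Differentiation at $t=0$ gives
\begin{equation}\label{super}
\int g(Du)\,D\phi\,d\nu\geq0.
\end{equation}
Choose $\tau>0$ such that $P:=\{u\geq2\tau\}$ has positive measure, and $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K$. For $0<\eps<\tau$, let
\[
\phi:=(\eps\eta-u)^+\in X^p_0(\Omega),\qquad G:=\big(g(\eps D\eta)-g(Du)\big)D\phi.
\]
Each factor of $G$ vanishes or has the sign of $D(\eps\eta-u)$, so $G\geq0$. If $y\in P$ and $\phi(x)>0$, then $\phi(y)=0$, $Du(x,y)\leq-\tau$ and $\eps D\eta(x,y)\geq-\eps$. Hence $G(x,y)\geq(\tau^{p-1}-\eps^{p-1})\phi(x)$ on $\Omega\times P$. Together with \eqref{super}, this yields
\[
\frac{C_{N,p}|P|}{2R^N}\big(\tau^{p-1}-\eps^{p-1}\big)\|\phi\|_1\leq\int G\,d\nu\leq\eps^{p-1}\int g(D\eta)\,D\phi\,d\nu\leq C_\eta\,\eps^{p-1}\|\phi\|_1.
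\]
In the last step we used $|D\phi|\leq\phi(x)+\phi(y)$ and set $C_\eta:=C_{N,p}\|\nabla\eta\|_\infty^{p-1}\int_{B_R}|z|^{p-1-N}dz$. For small $\eps$ this forces $\phi=0$, so $u\geq\eps$ a.e.\ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
For $v\in S\cap C_c^\infty(\Omega)$, monotonicity in $s$ and dominated convergence give
\[
\mu_0\leq\mu_s\leq J_s(v)\to J_0(v)\qquad\text{as $s\to0^+$}.
\]
By Lemma~\ref{lem:dense}, $J_0(v)$ can be made arbitrarily close to $\mu_0$. Thus $\mu_s\to\mu_0$, and \eqref{a} and \eqref{eigenvalues} yield
\[
\lambda^1_{s,p}(\Omega)=1+s(\rho_N-p\ln R+\mu_0)+o(s)=1+s\,\lambda^1_{L,p}(\Omega)+o(s).
\]
Existence, uniqueness and positivity of $u_1$ are given by Proposition~\ref{prop:minimizer}. Using monotonicity once more,
\[
\mu_0\leq J_0(\varphi_s)\leq J_s(\varphi_s)=\mu_s\to\mu_0.
\]
So for every sequence $s_n\to0^+$, the functions $\varphi_{s_n}$ form a minimizing sequence for $J_0$ on $S$. By Proposition~\ref{prop:minimizer}, a subsequence converges in $X^p_0(\Omega)$ to a nonnegative minimizer, which must be $u_1$. Hence $\varphi_s\to u_1$ in $X^p_0(\Omega)$.
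\end{proof}

\end{document}
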